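\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\TpH}{\mathcal{TH}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Normal Toeplitz-plus-Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Toeplitz-plus-Hankel matrix, normal matrix, block Toeplitz matrix,
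truncated Toeplitz operator, symmetric relation, boundary value problem.}
\subjclass[2020]{15B05, 15A27, 47B35, 47A06}

\begin{abstract}
We classify the normal matrices which are sums of a Toeplitz matrix and a Hankel
matrix. They form eight families, built from discrete boundary value problems, and
one exceptional type whose spectrum is the vertex set of a complete quadrilateral.
The exceptional type contains no real matrices, so the eight families include all
solutions of the real normal $(T+H)$-problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$ and let $\TpH_n$ denote the space of $n\times n$ complex
\emph{Toeplitz-plus-Hankel} matrices, that is, of matrices with entries
$T_{jk}=t_{j-k}+h_{j+k}$. Its members are characterized by the \emph{cross-sum rule}
\begin{equation}\label{cross}
T_{j-1,k}+T_{j+1,k}=T_{j,k-1}+T_{j,k+1},\qquad 1<j,k<n
\end{equation}
(see \cite{BBB,SM}). If $\Delta$ is the matrix with ones immediately above and below
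the diagonal and zeros elsewhere, then \eqref{cross} says that $\Delta T-T\Delta$ is
supported on the first and last rows and columns. The \emph{normal $(T+H)$-problem}
asks for a description of the normal matrices in $\TpH_n$ \cite{Ch10}, and the
\emph{real normal $(T+H)$-problem} asks for the real ones \cite{Ch12}.

For each summand alone the answer is known. A normal Toeplitz matrix is either a
generalized circulant or a linear combination of $I$ and a Hermitian Toeplitz matrix
\cite{FKKL,Ari}. The list of normal Hankel matrices is much longer and was completed
by V.~N.~Chugunov and Kh.~D.~Ikramov \cite{CI}. For sums, only particular solutions
appear to have been found. Chugunov treated circulant and skew-circulant summands
\cite{Ch10}, and later real matrices for which the skew-symmetric parts of the
summands are circulants or skew-circulants \cite{Ch14,Ch15}. Further classes of normal
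matrices in $\TpH_n$ are studied in \cite{IV,AI}. It is also well known that functions
of $\Delta$, with its corner entries altered, lie in $\TpH_n$ \cite{BBB,SM}.

A useful comparison is provided by the truncated Toeplitz operators of D.~Sarason
\cite{Sar}. N.~Sedlock \cite{Sed} showed that their maximal algebras are the
commutants of rank-one perturbations of the compressed shift and of their adjoints.
I.~Chalendar and D.~Timotin \cite{CT} then proved that a normal truncated Toeplitz
operator is either a function of a Clark unitary or a linear combination of $I$ and a
selfadjoint one. Behind these results is a symmetric operator with deficiency indices
$(1,1)$. The space $\TpH_n$ comes in the same way from one with indices $(2,2)$.

In this paper we classify the normal operators attached to any simple symmetric
operator with indices $(2,2)$ on a finite-dimensional space (Theorem \ref{main}). This
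covers $\TpH_n$ and also the block Toeplitz matrices with $2\times2$ blocks. There are
nine types. The first consists of the matrices diagonalized by a selfadjoint boundary
value problem. The second consists of certain matrices diagonalized by a rank-one
perturbation of such a problem. It has no counterpart for indices $(1,1)$, and we have
not met it in the literature. The third is made of Hermitian matrices with a few
eigenvalues moved off the line, and the next five have their spectra on conics.

The ninth type has exactly six eigenvalues, located at the vertices of a complete
quadrilateral. We determine its structure, but we do not decide whether it actually
occurs in $\TpH_n$. We do show that it contains no real, symmetric or persymmetric
matrix in $\TpH_n$ (Theorem \ref{TH}). The first eight types thus form a complete list
for the real problem, and for the complex problem apart from this one configuration of
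eigenvalues.

The proof attaches to a normal operator a $2\times2$ matrix polynomial of degree two.
Unless this polynomial degenerates, the eigenvalues are \emph{singular} points of a
quartic curve, which accounts for both the conics and the quadrilateral. The idea of
passing from commuting operators with low rank commutation relations to a
determinantal curve goes back to M.~S.~Liv\v{s}ic \cite{LKMV}, although we need no
results from that theory.

\section{Symmetric relations}

Let $\h$ be a Hilbert space of dimension $n<\infty$. A \emph{relation} is a subspace
of $\h\oplus\h$, on which we place the Hermitian form
$$[(f,f'),(g,g')]:=-i\big(\ip{f'}{g}-\ip{f}{g'}\big).$$
A subspace on which a Hermitian form vanishes identically is \emph{neutral}. For a
nondegenerate form of signature $(n,n)$, such as this one, every neutral subspace lies
in a maximal neutral subspace, and these have dimension $n$. Operators $T$ and
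conjugations (antiunitary involutions) $\Gamma$ on $\h$ act on $\h\oplus\h$
coordinatewise, and
\begin{equation}\label{adj}
[Ts,t]=[s,T^*t],\qquad [\Gamma s,\Gamma t]=-\overline{[s,t]}.
\end{equation}

The \emph{adjoint} $M^*$ of a relation $M$ is its orthogonal complement for
$[\cdot,\cdot]$. We call $M$ \emph{symmetric} if $M\subseteq M^*$, and then its
\emph{defect} is $n-\dim M$. Defect zero means \emph{selfadjoint}. A vector $h\ne0$ is
an \emph{eigenvector} of $M$, with eigenvalue $c'/c\in\C\cup\{\infty\}$, if
$(ch,c'h)\in M$ and $(c,c')\neq(0,0)$. This element is neutral precisely when the
eigenvalue is real, where $\infty$ counts as real. A symmetric relation has finitely
many eigenvalues, and it is \emph{simple} if it has none.

For $x\in\R$ the substitution $(f,f')\mapsto(xf-f',f)$ preserves the form and commutes
with all operators and conjugations. If $M$ is symmetric of defect $d$ and $x$ is not
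an eigenvalue, it brings $M$ to the form
\begin{equation}\label{coords}
M=\{(f,Xf):E^*f=0\},
\end{equation}
where $X$ is Hermitian and $E:\C^d\to\h$ is injective with range $\ker(M^*-x)$ (taken
before the substitution). In particular, a selfadjoint relation $R$ has a basis
$r_j=(c_jh_j,c_j'h_j)$ with $c_j,c_j'$ real and $h_1,\dots,h_n$ orthonormal. We call
either $(r_j)$ or $(h_j)$ an \emph{eigenbasis} of $R$. If $T$ is normal and
$TR\subseteq R$, then some eigenbasis of $R$ diagonalizes $T$.

\begin{Lemma}\label{simple}
Let $S$ be a simple symmetric relation.
\begin{enumerate}
\item If $\h_0\neq\{0\}$ is a subspace of $\h$, then $S\cap(\h_0\oplus\h_0)$ has defect
at least one as a relation in $\h_0$.
\item A nonzero vector is orthogonal to $\ker(S^*-x)$ for only finitely many $x\in\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) holds because selfadjoint relations have eigenvectors. For (ii), note that $S$
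has the form \eqref{coords} without any substitution, and that
$\ker(S^*-x)=(X-x)^{-1}\ran E$ for $x\notin\sigma(X)$. If $h$ is orthogonal to
infinitely many of these spaces, then $E^*X^kh=0$ for all $k\geq0$. Any eigenvector of
$X$ in the span of the $X^kh$ is then an eigenvector of $S$, so $h=0$.
\end{proof}

For a symmetric relation $M$ we set
$$\T(M):=\{T:[Ts,t]=0\text{ for all }s,t\in M\}=\{T:TM\subseteq M^*\}.$$
This space contains $I$ and is closed under adjoints. In the form \eqref{coords} it
consists of those $T$ for which the compression of $XT-TX$ to $\ker E^*$ is zero.

\begin{Example}\label{ex-TH}
Let $\h=\C^n$ and $S=\{(f,\Delta f):f_1=f_n=0\}$. This relation is simple of defect
two, and $\T(S)=\TpH_n$. Indeed, $\T(S)$ is the solution space of \eqref{cross}. It
contains $\TpH_n$, which has dimension $4n-4$, and each solution is determined by the
$4n-4$ entries in its first two rows and its first and last columns.

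The elements of $S^*$ are the pairs $\big((f_k)_{k=1}^n,(f_{k-1}+f_{k+1})_{k=1}^n\big)$
with $f_0,\dots,f_{n+1}$ arbitrary. The \emph{boundary values} $(f_0,f_1,f_n,f_{n+1})$
identify $S^*/S$ with $\C^4$, on which the form is
$$-i(f_0\overline{g_1}-f_1\overline{g_0}+f_{n+1}\overline{g_n}-f_n\overline{g_{n+1}}).$$
Thus an $n$-dimensional relation between $S$ and $S^*$ is a boundary value problem for
the recurrence $f_{k-1}+f_{k+1}=xf_k$, specified by two boundary conditions.
\end{Example}

\begin{Example}\label{ex-block}
Let $\h=(\C^2)^m$, let $Z$ be the forward block shift, and let $S$ consist of the pairs
$\big((I+Z)f,i(I-Z)f\big)$, where the last block of $f$ is zero. Then $S$ is simple of
defect two. Since $[Ts,t]=2\ip{Tf}{g}-2\ip{TZf}{Zg}$ for the pairs $s,t$ given by
$f,g$, the space $\T(S)$ consists of the block Toeplitz matrices with $2\times2$ blocks.
\end{Example}

\section{Basic families of normal operators}\label{sec-types}

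From now on $S$ is a simple symmetric relation of defect two. The symbols
$\alpha,\beta,\gamma,t_j$, with or without subscripts, denote arbitrary complex numbers.

\subsection{The nine types}
A \emph{complete quadrilateral} consists of four lines in the plane, no two parallel
and no three concurrent. Its six \emph{vertices} are the points
$p_{\mu\nu}=p_{\nu\mu}$ where the lines numbered $\mu$ and $\nu$ meet.

\begin{enumerate}\addtolength{\itemsep}{0.4\baselineskip}
\item $T=\sum_jt_jh_jh_j^*$, where $(h_j)$ is an eigenbasis of a selfadjoint relation
containing $S$.

\item Let $\Gamma$ be a conjugation and write $S=S_0+\C s$, where $s\notin S_0$,
$\Gamma S_0=S_0$ and $\Gamma s=s$. Let $R\supseteq S_0$ be selfadjoint, with an
eigenbasis such that $\Gamma r_j=r_j$ and $[s,r_j]\ne0$ for all $j$. For $y\in S_0^*$,
put
$$T=\sum_j\frac{[y,r_j]}{[s,r_j]}\,h_jh_j^*.$$

\item $T=\alpha A+\beta I+\sum_{j=1}^rt_jh_jh_j^*$, where $r\geq0$, $A\in\T(S)$ is
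Hermitian, and $h_1,\dots,h_r\in\ker A$ are orthonormal eigenvectors of a symmetric
relation of defect one containing $S$.

\item $T=(\alpha_1A_1+\beta_1I)\oplus(\alpha_2A_2+\beta_2I)$, where $S=S_1\oplus S_2$
along a nontrivial orthogonal decomposition of $\h$ and $A_k\in\T(S_k)$ is Hermitian.

\item $T=\alpha U+\beta U^*+\gamma I$ with $U=\sum_jk_jh_j^*$, where $(h_j)$ and $(k_j)$
are eigenbases of two selfadjoint relations containing $S$, and $h_j$ and $k_j$ have
the same eigenvalue for each $j$.

\item $T=\alpha A+\beta B+\gamma I$, where $A,B$ are Hermitian, $AB=I$ or $AB=0$, and
$AR\subseteq R^*$, $BR^*\subseteq R$ for an $n$-dimensional relation $R$ with
$S\subseteq R\subseteq S^*$.

\item $T=\alpha A+\beta A^2+\gamma I$, where $A$ is Hermitian and $AS\subseteq R$ for a
selfadjoint relation $R\supseteq S$.

\item Let $R\supseteq S$ be selfadjoint with eigenbasis $(r_j)$, let $\omega$ be a
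Hermitian form on $R/S$, and let $Q=\sum_j\eta_jh_jh_j^*$ with $\eta_j=\pm1$. Put
$T=\alpha Q+\beta B+\gamma I$, where $B$ is Hermitian, commutes with $Q$, and satisfies
$[Br_j,r_k]=\eta_j\omega(r_j,r_k)$ whenever $\eta_j=\eta_k$.

\item The eigenvalues of the normal operator $T$ are the vertices $p_{\mu\nu}$ of a
complete quadrilateral, with eigenspaces $\h_{\mu\nu}=\h_{\nu\mu}$, and
$$S=\bigoplus_{\mu<\nu}S_{\mu\nu}+\spn\{s_1,s_2,s_3,s_4\},\qquad
s_\mu=\sum_{\nu\neq\mu}s_{\mu\nu}.$$
Here $S_{\mu\nu}$ is a relation of defect one in $\h_{\mu\nu}$, and the twelve vectors
$s_{\mu\nu}\in\h_{\mu\nu}\oplus\h_{\mu\nu}$ satisfy $[s_{\mu\nu},s_{\mu\nu}]\ne0$ and
$\sum_{\nu\ne\mu}p_{\mu\nu}[s_{\mu\nu},s_{\mu\nu}]=0$ for each $\mu$.
\end{enumerate}

\begin{Proposition}\label{suff}
An operator of any of these types is normal and belongs to $\T(S)$.
\end{Proposition}

\begin{proof}
Normality is evident in each case. Suppose that $h$ is an eigenvector of $S^*$ with
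real eigenvalue $c'/c$. Then $(\ip fh,\ip{f'}h)$ is a multiple of $(c,c')$ for every
$(f,f')\in S$, whence $hh^*\in\T(S)$. This disposes of (i) and (iii), and (iv) is clear.

In (ii) we have $TR\subseteq R$, so $[Tt,t']=0$ for $t,t'\in S_0$. Since
$[Ts,r_j]=[y,r_j]$ for all $j$, the vector $Ts-y$ lies in $R$, and so $Ts\in S_0^*$.
Moreover $\Gamma T\Gamma=T^*$. Hence \eqref{adj} gives $[Tt,s]=-[Ts,\Gamma t]$ for all
$t$, which shows that $[Tt,s]=0$ for $t\in S_0$ and for $t=s$.

In (v) the unitary $U$ maps the first relation onto the second, so $US\subseteq S^*$.
In (vi) both $R$ and $R^*$ lie between $S$ and $S^*$, so $AS$ and $BS$ lie in $S^*$. In
(vii) the subspace $S+AS$ is neutral, which says that $A,A^2\in\T(S)$.

In (viii) we have $QR=R$, so $Q\in\T(S)$. Write $s,t\in S$ as $s_++s_-$ and $t_++t_-$
along the eigenspaces of $Q$. Then $[Bs,t]=\omega(s_+,t_+)-\omega(s_-,t_-)$. This is
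zero, since $s_-\equiv-s_+$ and $t_-\equiv-t_+$ modulo $S$.

In (ix) the space $\bigoplus S_{\mu\nu}$ is invariant under $T$ and $T^*$. Furthermore
$[Ts_\mu,s_\nu]=p_{\mu\nu}[s_\mu,s_\nu]=0$ for $\mu\ne\nu$, and $[Ts_\mu,s_\mu]=0$ by
assumption.
\end{proof}

\subsection{Solving the side conditions}
The conditions in (vi)--(viii) can be solved in an eigenbasis. In (vii), the inclusion
$AS\subseteq R$ means that $[Ar,r']=\omega(r,r')$ on $R$ for some Hermitian form
$\omega$ on the two-dimensional space $R/S$. Now
$$[Ar_j,r_k]=-i(c_j'c_k-c_jc_k')\ip{Ah_j}{h_k}.$$
Thus $\omega(r_j,r_k)$ must vanish when $h_j,h_k$ have the same eigenvalue, the
corresponding entries of $A$ are free, and all other entries are determined by
$\omega$. The same applies to the two diagonal blocks of $B$ in (viii).

In (vi), suppose that a substitution turns $R$ into the graph of an operator $Y$. The
inclusions become $AY=Y^*A$ and $YB=BY^*$. Suppose, for instance, that $Y$ has distinct
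eigenvalues, permuted by complex conjugation via $j\mapsto j'$, with eigenvectors $y_j$
and dual basis $y_j^\sharp$. The solutions are then $Ay_j=a_jy_{j'}^\sharp$ and
$By_{j'}^\sharp=b_jy_j$, where $a_{j'}=\overline{a_j}$, $b_{j'}=\overline{b_j}$, and
the products $a_jb_j$ are all $1$ or all $0$.

\section{The classification of normal operators}

By a \emph{conic} we mean the zero set in $\R^2=\C$ of a nonzero polynomial of degree
at most two.

\begin{Theorem}\label{main}
Let $S$ be a simple symmetric relation of defect two in a finite-dimensional Hilbert
space. The normal operators in $\T(S)$ are exactly the operators of types
\textup{(i)--(ix)}. Those whose spectrum lies on no conic have type \textup{(i)},
\textup{(ii)}, \textup{(iii)} or \textup{(ix)}.
\end{Theorem}

In view of Proposition \ref{suff}, the theorem will follow from Propositions
\ref{conic} and \ref{nonconic} below. Throughout, $T=A+iB$ is normal with $A,B$
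Hermitian. We write $p=(a,b)$ for a point of the plane and $\ell(T)=\ell(A,B)$ for an
affine function $\ell$. Each type is preserved by the maps
$T\mapsto\alpha T+\beta T^*+\gamma I$ with $|\alpha|\neq|\beta|$, so we are free to
make real affine changes of coordinates in the plane. If $\sigma(T)$ lies on a line,
then $T$ has type (iii) with $r=0$.

\subsection{A quadratic matrix polynomial}
Let $M$ be a relation \eqref{coords} of defect $d\geq1$ and suppose that $T\in\T(M)$.
There are $G,G':\C^d\to\h$ such that
\begin{equation}\label{disp}
XA-AX=GE^*-EG^*,\qquad XB-BX=G'E^*-EG'^*.
\end{equation}
Fix an orthonormal basis $(h_j)$ of eigenvectors of $T$, with eigenvalues
$p_j=(a_j,b_j)$. Let $e_j,g_j,g_j'$ be the rows of $E,G,G'$ in this basis. Then
\eqref{disp} reads
\begin{equation}\label{entries}
(a_k-a_j)X_{jk}=g_je_k^*-e_jg_k^*,\qquad (b_k-b_j)X_{jk}=g_j'e_k^*-e_jg_k'^*.
\end{equation}
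Define affine row functions
$$z_j(p):=(b-b_j)g_j-(a-a_j)g_j',$$
so that $z_j(p_j)=0$, $g_j=\partial_bz_j$ and $g_j'=-\partial_az_j$. From
\eqref{entries} we obtain
\begin{align}
z_j(p_k)e_k^*+e_jz_k(p_j)^*&=0\quad\text{for all }j,k,\label{skew}\\
z_j(p)e_k^*-e_jz_k(p)^*&=0\quad\text{for all $p$, if }p_j=p_k.\label{diag}
\end{align}
Let $\N$ be the space of affine row functions $\rho$ such that $\rho(p_k)e_k^*=0$ for
every $k$.

Consider a $d\times d$ matrix polynomial $q(p)$ of degree at most two with
skew-Hermitian values. Its polarization $\Omega(p,p')$ is the symmetric function,
affine in each variable, with $\Omega(p,p)=q(p)$. It also has skew-Hermitian values. We
say that $q$ is \emph{admissible} if, without changing $M$ or $E$, we can choose
$X,G,G'$ so that
\begin{equation}\label{adm}
z_j(p)=e_j\Omega(p_j,p)+\rho_j(p),\qquad\rho_j\in\N,\quad 1\le j\le n.
\end{equation}
Whenever an admissible $q$ is given, we assume that this choice has been made.

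\begin{Lemma}\label{q-exists}
An admissible polynomial exists. If $q$ is admissible, $\rho\in\N$, and $\lambda$ is an
affine row function, then $q+\lambda^*\rho-\rho^*\lambda$ is admissible.
\end{Lemma}

\begin{proof}
Call $\Phi(p,p')$ \emph{suitable} if it is affine in each variable,
$\Phi(p,p')^*=-\Phi(p',p)$, and \eqref{adm} holds with $\Phi$ in place of $\Omega$. Let
$Y$ be the $n\times3d$ matrix with rows $(e_j,a_je_j,b_je_j)$, and let $Z$ have as its
rows the coefficients of $1,a,b$ in $z_j$. By \eqref{skew}, $ZY^*=-YZ^*$. This matrix
is skew-Hermitian with range in $\ran Y$, so it equals $Y\Lambda Y^*$ for a
skew-Hermitian $\Lambda$. The identity $(Z-Y\Lambda)Y^*=0$ says that
$$\Phi(p,p')=(I,aI,bI)\,\Lambda\,(I,a'I,b'I)^*$$
is suitable. Adding $\lambda(p)^*\rho(p')-\rho(p)^*\lambda(p')$ to a suitable function
gives another one, since $e_j\rho(p_j)^*=0$.

It remains to show that $\Phi(p,p)$ is admissible whenever $\Phi$ is suitable. The
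antisymmetric part of $\Phi$ has the form
$$(b'-b)K_1-(a'-a)K_2+(ab'-a'b)K_0$$
with constant Hermitian matrices $K_i$. Replace $X,G,G'$ by
$$X+EK_0E^*,\qquad G-EK_1-AEK_0,\qquad G'-EK_2-BEK_0.$$
This preserves $M$ and \eqref{disp}, and it removes the antisymmetric part of $\Phi$
from \eqref{adm}.
\end{proof}

A polynomial is \emph{singular} at a point if it vanishes there together with its
gradient.

\begin{Lemma}\label{q-local}
Let $q$ be admissible.
\begin{enumerate}
\item If $p_j$ and $p$ are common zeros of $\N$, then $e_jq(p_j)=0$ and
$e_j\Omega(p_j,p)e_j^*=0$.
\item Let $v$ be an affine row function with $\rho v^*\equiv0$ for all $\rho\in\N$. If
$0\neq e_j\in\C v(p_j)$, then $vqv^*$ is singular at $p_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), the first identity is $z_j(p_j)=0$. The number
$e_j\Omega(p_j,p)e_j^*=z_j(p)e_j^*$ is imaginary, and it is real by \eqref{diag}.

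For (ii), we may scale $v$ so that $e_j=v(p_j)$. Put
$\varphi(p)=v(p_j)\Omega(p_j,p)v(p)^*$. By \eqref{adm},
$$\varphi(p)=z_j(p)v(p)^*=z_j(p)e_j^*+O(|p-p_j|^2).$$
The main term vanishes at $p_j$, and it is real by \eqref{diag}. Therefore
$$vqv^*=\varphi-\overline{\varphi}+O(|p-p_j|^2)=O(|p-p_j|^2).\qedhere$$
\end{proof}

We also record a way to produce invariant relations. Suppose that $N\subseteq\h$
reduces $T$ and that the compression of $XT-TX$ to $N^\perp$ is zero. Then
\begin{equation}\label{RN}
R_N:=\{(f,Xf+h):f\perp N,\ h\in N\}
\end{equation}
is selfadjoint and $TR_N\subseteq R_N$.

\subsection{Two reductions}
The first reduction is essentially the finite-dimensional case of the theorem of
Chalendar and Timotin \cite{CT}, extended to relations which need not be simple.

\begin{Lemma}\label{defect1}
Suppose that $T\in\T(M)$, where $M\supseteq S$ is symmetric of defect at most one. Then
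$T$ has type \textup{(i)} or \textup{(iii)}.
\end{Lemma}

\begin{proof}
If $M$ is selfadjoint, then $TM\subseteq M$ and $T$ has type (i). Otherwise write $M$
as in \eqref{coords}, so that $E$ is a single vector $e$. Let $L$ be the affine span of
$\{p_j:e_j\ne0\}$. Then $\N$ consists of the affine functions vanishing on $L$.

If $L$ is a point, then $e$ is an eigenvector of $T$. The relation \eqref{RN} with
$N=\C e$ contains $M$, so $T$ has type (i).

If $L$ is a line or the plane, Lemma \ref{q-local}(i) shows that $\Omega=0$ on
$L\times L$. By Lemma \ref{q-exists} we may take $q=0$, so that $z_j\in\N$. When $L$ is
the plane, this gives $G=G'=0$. Then $X$ commutes with $T$, and $T$ has type (i).

When $L$ is a line, choose the coordinates so that it is $b=0$. Each $z_j$ is a
constant multiple of $b$, and $z_j=0$ if $b_j\neq0$. Thus $G'=0$, while $G$ and $e$ lie
in $\ker B$. By \eqref{disp}, $\ran B$ reduces $X$, and $X$ commutes with $T$ there.
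Choose an orthonormal basis $h_1,\dots,h_r$ of $\ran B$ consisting of common
eigenvectors, with $Th_j=t_jh_j$. These are orthogonal to $e$, so they are eigenvectors
of $M$. The operator $T-\sum t_jh_jh_j^*$ belongs to $\T(S)$, is Hermitian, and
annihilates each $h_j$. Hence $T$ has type (iii).
\end{proof}

\begin{Lemma}\label{hyperplane}
Suppose that $T\in\T(S)$ and $TR\subseteq R$, where $R$ is selfadjoint and
$\dim(S\cap R)\geq n-3$. Then $T$ has type \textup{(i)}, \textup{(ii)} or
\textup{(iii)}.
\end{Lemma}

\begin{proof}
We may assume that $\sigma(T)$ is not on a line and that $S=S_0+\C s$, where
$S_0=S\cap R$ and $s\notin R$. Note that $R$ is invariant under all functions of $T$.

Suppose first that $\ell(T)s\in R$ for a nonzero complex affine function $\ell$. Let
$P\ne0$ be the orthogonal projection onto $\ran\ell(T)$. Then $PS\subseteq R$. It
follows that $M=S+PR$ is symmetric and that $T\in\T(M)$. Since $PR$ is selfadjoint in
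$P\h$, Lemma \ref{simple}(i) shows that $M\neq S$. Now apply Lemma \ref{defect1}.

Suppose instead that $s,As,Bs$ are independent modulo $R$. After a substitution, $R$ is
the graph of a Hermitian operator $D$ commuting with $T$, and $s=(f,Df+\eps)$. The
space $V=\spn\{\eps,A\eps,B\eps\}$ has dimension three. Since $S_0$ is orthogonal to
$s,As,Bs$, a dimension count gives
$$S_0=\{(g,Dg):g\perp V\}.$$
We may therefore arrange that $f\in V$. The equations $[s,s]=[As,s]=[Bs,s]=0$ say that
$f$ has real inner products with $\eps,A\eps,B\eps$.

Choose an orthonormal basis $(h_j)$ which diagonalizes $D$ and $T$ and in which $\eps$
has real coordinates, and let $\Gamma$ be the conjugation fixing each $h_j$. It fixes
$\eps,A\eps,B\eps$. Hence $f-\Gamma f$ belongs to $V$ and is orthogonal to $V$. Thus
$\Gamma s=s$ and $\Gamma S_0=S_0$. With $r_j=(h_j,Dh_j)$ we have
$[s,r_j]=-i\ip{\eps}{h_j}$. This is nonzero, for otherwise $h_j\perp V$ would be an
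eigenvector of $S$. So $T$ has type (ii) with $y=Ts$.
\end{proof}

\subsection{Spectra on a conic}

\begin{Proposition}\label{conic}
If $T\in\T(S)$ is normal and $\sigma(T)$ lies on a conic, then $T$ has one of the types
\textup{(i)--(viii)}.
\end{Proposition}

We may assume that $\sigma(T)$ is not on a line. After an affine change of
coordinates, one of the equations
$$A^2+B^2=I,\qquad AB=I,\qquad B=A^2,\qquad A^2=I,\qquad AB=0$$
holds, and we take them in turn.

\begin{proof}[Proof for nondegenerate conics]
If $T$ is unitary, then $S+TS$ is neutral and so lies in a selfadjoint relation $R'$.
The selfadjoint relation $R=T^*R'$ also contains $S$, and $T$ carries an eigenbasis of
$R$ to one of $R'$. This is type (v).

If $AB=I$, then $S+BS$ is neutral for the form $[A\cdot,\cdot]$. This form is
nondegenerate, and it has signature $(n,n)$ because $\h\oplus\{0\}$ is neutral. Extend
$S+BS$ to a neutral subspace $R$ of dimension $n$. Then $AR=R^*$, and both $R$ and
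$R^*$ contain $S$. This is type (vi).

If $B=A^2$, then $S+AS$ is neutral, and we obtain type (vii).
\end{proof}

\begin{proof}[Proof for $A^2=I$]
Let $P_\pm=\frac12(I\pm A)$. The relation $M=S+AS$ is symmetric, and it is the direct
sum of the relations $M_\pm=P_\pm S$. The Hermitian form $[ABs,t]$ on $S$ vanishes when
$As\in S$. Hence there is a Hermitian form $\omega$ on $M/S$ with
$\omega(As,At)=2[ABs,t]$. Since $P_\pm s\equiv\pm\frac12As$ modulo $S$ and $[Bs,t]=0$,
we find that
$$[Br,r']=\pm\omega(r,r'),\qquad r,r'\in M_\pm.$$
If $M=S$, then $T$ has type (iv). If $\dim M/S=2$, then $T$ has type (viii).

If $\dim M/S=1$, then one of $M_\pm$ is selfadjoint in $P_\pm\h$. An element $r$ of an
eigenbasis of that relation satisfies $[Br,r]=0$, and it lies outside $S$ by
simplicity. Thus $\omega=0$. It follows that $T\in\T(M)$, and Lemma \ref{defect1}
applies.
\end{proof}

\begin{proof}[Proof for $AB=0$]
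The subspaces $S+AS$ and $S+BS$ lie in $S^*$ and are orthogonal to each other. If both
have dimension $n$, then $T$ has type (vi) with $R=S+BS$ and $R^*=S+AS$. Otherwise, by
symmetry, we may assume that $\dim(S+BS)/S\leq1$.

Neither $A$ nor $B$ is zero, so $B$ has $m\geq2$ distinct eigenvalues, one of which is
$0$. Let $P_b$ be its spectral projections and put $S_b=\{s\in S:P_bs=s\}$. By Lemma
\ref{simple}(i), $S_b$ has defect $d_b\geq1$ in $P_b\h$. The largest $B$-invariant
subspace of $S$ is $S_\infty=\bigoplus_bS_b$. If $S_\infty=S$, then $m=2$ and $T$ has
type (iv).

Suppose that $k=\dim S/S_\infty\geq1$. Put $S^{(-1)}=S+BS$ and
$$S^{(j)}=\{s:s,Bs,\dots,B^js\in S\},\qquad j\geq0.$$
These spaces decrease to $S_\infty$, and $B$ induces injections
$S^{(j)}/S^{(j+1)}\to S^{(j-1)}/S^{(j)}$. So each quotient has dimension at most one,
and $S$ has a basis $w,Bw,\dots,B^{k-1}w$ modulo $S_\infty$. With $w_b=P_bw$ we have
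$$m\leq\sum_bd_b=k+2,\qquad \sum_bb^j[w_b,w_b]=[B^jw,w]=0\quad(0\le j\le2k-1).$$

If every $w_b$ is neutral, then $M=\bigoplus_bP_bS=S_\infty+\spn\{w_b\}$ is symmetric,
$B$-invariant, and larger than $S$. Since $A=P_0AP_0$, we also have $A\in\T(M)$. Thus
Lemma \ref{defect1} applies.

We finish by showing that no other case arises. If some $w_b$ is not neutral, the
Vandermonde system above forces $m>2k$. Hence $k=1$, $m=3$, each $d_b=1$, and no $w_b$
is neutral. The relation $P_0S=S_0+\C w_0$ then has the same dimension as $\ker B$. The
form is semidefinite on it, and its neutral vectors are those of $S_0$. By simplicity
it has no real eigenvalue. It is therefore the graph of an operator $Y$ on $\ker B$
whose spectrum lies in the open upper or lower half-plane. The identity
$[AP_0s,P_0t]=[As,t]=0$ says that $AY=Y^*A$ on $\ker B$. Since $Y$ and $Y^*$ have
disjoint spectra, $A=0$, a contradiction.
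\end{proof}

\subsection{Spectra on no conic}

\begin{Proposition}\label{nonconic}
If $T\in\T(S)$ is normal and $\sigma(T)$ lies on no conic, then $T$ has type
\textup{(i)}, \textup{(ii)}, \textup{(iii)} or \textup{(ix)}.
\end{Proposition}

We need two more lemmas. The first is classical.

\begin{Lemma}\label{quartic}
Suppose that a nonzero polynomial $F$ of degree at most four is singular at each point
of a set $\Sigma\subseteq\R^2$ which lies on no conic. Then $\Sigma$ is the vertex set
of a complete quadrilateral, and $F$ is a constant times the product of the equations
of its lines.
\end{Lemma}

\begin{proof}
The set $\Sigma$ has at least six points. Suppose that $F=F_1^2F_2$ with $F_1$
nonconstant. A singular point of $F$ is a zero of $F_1$ or a singular point of $F_2$.
If $\deg F_1=2$, then $F_2$ is constant. If $\deg F_1=1$, then $\deg F_2\leq2$, and the
singular points of $F_2$ lie on a line. In both cases $\Sigma$ would lie on a conic. So
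$F$ has no repeated factor.

A reduced curve of degree at most three has at most three singular points. For an
irreducible quartic, a cubic and a line, two conics, and a conic and two lines, the
respective bounds are $3,4,4,5$. Hence $F=0$ consists of four lines meeting in six
distinct points, which make up $\Sigma$. Each line contains three real points and so is
real.
\end{proof}

\begin{Lemma}\label{quad}
Suppose that $T\in\T(S)$ is normal and that $\sigma(T)$ is the vertex set of a complete
quadrilateral. If each $S_{\mu\nu}:=S\cap(\h_{\mu\nu}\oplus\h_{\mu\nu})$ has defect one
in the eigenspace $\h_{\mu\nu}$, then $T$ has type \textup{(i)}, \textup{(ii)},
\textup{(iii)} or \textup{(ix)}.
\end{Lemma}

\begin{proof}
Put $S_\bullet=\bigoplus S_{\mu\nu}$ and $W_{\mu\nu}=S_{\mu\nu}^*/S_{\mu\nu}$, with the
adjoint taken in $\h_{\mu\nu}$. Each $W_{\mu\nu}$ has signature $(1,1)$. The space
$S/S_\bullet$ is a four-dimensional subspace of $\bigoplus W_{\mu\nu}$ which meets each
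summand only in zero.

Let $\ell_\mu=0$ be the equation of the $\mu$th line and let $\h'=\ran\ell_\mu(T)$. The
projection of $S$ to $\h'\oplus\h'$ is neutral for the nondegenerate form
$[\ell_\mu(T)\cdot,\cdot]$, so its dimension is at most $\dim\h'$. Hence the projection
of $S/S_\bullet$ to the three summands off the line has dimension at most three. We
obtain
$$s_\mu=\sum_{\nu\ne\mu}s_{\mu\nu}\in S\setminus S_\bullet,\qquad
s_{\mu\nu}\in S_{\mu\nu}^*.$$

Suppose that some $s_{\mu\nu}$ is zero in $W_{\mu\nu}$. Then $s_\mu\equiv u+u'$ modulo
$S_\bullet$, where $u,u'\notin S$ are its other two components. Since $\ell(T)(u+u')$
is orthogonal to $S$ for every affine $\ell$, we have $u\in S^*$ and
$[u,u]=[u,u+u']=0$. As $Tu$ and $T^*u$ are multiples of $u$, Lemma \ref{defect1}
applies with $M=S+\C u$.

We may now assume that all $s_{\mu\nu}$ are nonzero in $W_{\mu\nu}$. We have
$$[s_{\mu\nu},s_{\nu\mu}]=[s_\mu,s_\nu]=0,\qquad
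\sum_{\nu\neq\mu}\ell(p_{\mu\nu})[s_{\mu\nu},s_{\mu\nu}]=0$$
for every affine $\ell$. By the second identity, if one component of $s_\mu$ is
neutral, then all three are. By the first, if $s_{\mu\nu}$ is neutral, then
$s_{\nu\mu}$ is a multiple of it in $W_{\mu\nu}$. So either all twelve components are
neutral or none is.

If all are neutral, then $R=S_\bullet+\spn\{s_{\mu\nu}\}$ is selfadjoint and
$T$-invariant. It contains $s_1,s_2,s_3$, which are independent modulo $S_\bullet$, as
their components at $p_{14},p_{24},p_{34}$ show. Thus Lemma \ref{hyperplane} applies.
If none is neutral, then $s_{\mu\nu},s_{\nu\mu}$ is a basis of $W_{\mu\nu}$. The four
vectors $s_\mu$ then form a basis of $S/S_\bullet$, and $T$ has type (ix).
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonconic}]
Fix an orthonormal basis $(h_j)$ of eigenvectors of $T$. By Lemma \ref{simple}(ii) we
can write $S$ in the form \eqref{coords} with every $e_j\neq0$.

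If $\rho,\rho'\in\N$, then $\det\binom{\rho}{\rho'}$ is a polynomial of degree at most
two which vanishes on $\sigma(T)$, so it is identically zero. There are therefore three
cases. Either $\N=\{0\}$; or $\N$ is spanned by one function whose two entries are
linearly independent; or $\N\ne\{0\}$ and, after a change of basis in $\C^2$, every
member of $\N$ has second entry zero.
\medskip

\noindent\textsc{Case 1}: $\N=\{0\}$. Let $q$ be admissible and put $F=\det q$. By Lemma
\ref{q-local}, $e_jq(p_j)=0$ and $e_jqe_j^*$ is singular at $p_j$. In a basis of rows
whose first member is $e_j$, this says that $q_{11}$ vanishes to second order and
$q_{12},q_{21}$ vanish at $p_j$. Hence $F$ is singular at every $p_j$. We postpone the
case $F\not\equiv0$ to the end of the proof.

Suppose that $F\equiv0$ and $q\not\equiv0$. By unique factorization, the Hermitian
matrix polynomial $iq$ of rank one can be written as $\varphi uu^*$. Here $\varphi$ is
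a scalar polynomial, $u$ is a column of polynomials, and $\deg\varphi+2\deg u\leq2$. If
$\varphi$ is constant, then $e_ju(p_j)=0$ for all $j$, so $u^*\in\N$. Otherwise $u$ is
constant and $|e_ju|^2\varphi$ is singular at $p_j$, so $(\partial\varphi)u^*\in\N$ for
a nonzero partial derivative $\partial\varphi$. Both are impossible. Thus $q=0$, so $X$
commutes with $T$, and $T$ has type (i).
\medskip

\noindent\textsc{Case 2}: $\N=\C\rho$, where $\rho=(\ell_1,\ell_2)$ has independent
entries. Regard $\ell_1,\ell_2$ as linear forms in homogeneous coordinates, and let
$\xi$ be their common zero in the complex projective plane. If $\xi$ is real, we choose
the coordinates in the plane and the basis of $\C^2$ so that
$$\rho=(a,b),\ m:=1\qquad\text{or}\qquad\rho=(1,a),\ m:=b,$$
according as $\xi$ is finite or at infinity. In either case $m(\xi)\neq0$.

Put $v=(\overline{\ell_2},-\overline{\ell_1})$, so that $\rho v^*\equiv0$. Let $q$ be
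admissible and put $F=vqv^*$. If $\rho(p_j)\neq0$, then $e_j=\eps_jv(p_j)$ for a scalar
$\eps_j$, and $F$ is singular at $p_j$ by Lemma \ref{q-local}(ii). If $\rho(p_j)=0$,
then $v(p_j)=0$ and the same conclusion holds. Again we postpone the case
$F\not\equiv0$.

Suppose that $F\equiv0$. We work with homogenized polynomials. Since the entries of $v$
are coprime, $qv^*=\rho^*\psi$ for a quadratic form $\psi$. If $\xi$ is not real, then
$\rho^*$ does not vanish at $\xi$ while $v^*$ does. So $\psi(\xi)=0$, and
$\psi=\lambda_1v^*$ for a row $\lambda_1$ of linear forms. If $\xi$ is real, then
$\psi=\kappa m^2+\lambda_1v^*$ for a constant $\kappa$, and $\rho^*=Kv^*$ with
$K=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Setting $\kappa=0$ in
the first case, we see that $q-\kappa m^2K-\rho^*\lambda_1$ annihilates $v^*$. It
therefore equals $\lambda_2^*\rho$ for another row of linear forms. Taking
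skew-Hermitian parts and using Lemma \ref{q-exists}, we may assume that
$$q=\kappa m^2K,\qquad\kappa\in\R.$$

If $\kappa=0$, then $z_j=\tau_j\rho$, and $\tau_j=0$ unless $\rho(p_j)=0$. Since $\rho$
has at most one zero, $N=\C\sum\tau_jh_j$ reduces $T$. It contains the ranges of $G$
and $G'$. Lemma \ref{hyperplane} therefore applies to the relation \eqref{RN}.

Let $\kappa\neq0$. No $p_j$ is a zero of $\rho$, since there we would have $e_jK=0$ by
Lemma \ref{q-local}(i). From \eqref{adm}, $vK=-\rho$ and $z_j(p_j)=0$, we get
$$z_j(p)=\kappa\eps_jm(p_j)\big(m(p_j)\rho(p)-m(p)\rho(p_j)\big).$$
Put $\eps=\sum\eps_jh_j$. If $\rho=(a,b)$, then
$$e_j=\eps_j(b_j,-a_j),\qquad g_j=\kappa\eps_j(0,1),\qquad g_j'=-\kappa\eps_j(1,0).$$
So \eqref{entries} gives $X_{jk}=-\kappa\eps_j\overline{\eps_k}$ for $p_j\neq p_k$, and
$D=X+\kappa\eps\eps^*$ commutes with $T$. If $\rho=(1,a)$, then
$$e_j=\eps_j(a_j,-1),\qquad g_j=-\kappa\eps_jb_j(1,a_j),\qquad
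g_j'=-\kappa\eps_jb_j^2(0,1).$$
Now $X_{jk}=-\kappa\eps_j\overline{\eps_k}(b_j+b_k)$ for $p_j\ne p_k$, and
$D=X+\kappa(B\eps\eps^*+\eps\eps^*B)$ commutes with $T$. Here $\eps\in\ran E$. In both
cases $D$ agrees with $X$ on a subspace of codimension at most one in $\ker E^*$, and
Lemma \ref{hyperplane} applies to the graph of $D$.
\medskip

\noindent\textsc{Case 3}: $\N\neq\{0\}$, and its members have second entry zero. Let
$e$ be the first column of $E$, write $e_j=(e_{j1},e_{j2})$, and put
$\Sigma=\{p_j:e_{j1}\ne0\}$. Then $\N$ consists of the functions $(\ell,0)$ with
$\ell|_\Sigma=0$. In particular, $\Sigma$ lies on a line.

Let $q$ be admissible. By Lemma \ref{q-local}(ii) with $v=(0,1)$, the entry $q_{22}$ is
singular on $\sigma(T)\setminus\Sigma$. If $q_{22}\not\equiv0$, this set would lie on a
line and $\sigma(T)$ on a conic. Thus $q_{22}\equiv0$, and the second entry of $z_j(p)$
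is $e_{j1}\Omega_{12}(p_j,p)$. It follows that the second columns of $G$ and $G'$ lie
in the span $N$ of the components of $e$ in the eigenspaces of $T$. Since also
$e\in N$, the compressions of both sides of \eqref{disp} to $N^\perp$ vanish.

If $\Sigma$ has at most two points, then $\dim N\leq2$. As $e\in N\cap\ran E$, the
subspace $\ker E^*\cap N^\perp$ has codimension at most one in $\ker E^*$. So Lemma
\ref{hyperplane} applies to \eqref{RN}.

Suppose that $\Sigma$ has at least three points, and let $L$ be the line through them.
For $e_{j1}\neq0$, the equations $e_jq(p_j)=0$ and $q_{22}=0$ force $q(p_j)=0$. Hence
$q$ vanishes on $L$. Because $q_{22}=0$, Lemma \ref{q-exists} allows us to take $q=0$.
The second columns of $G$ and $G'$ are now zero, and Lemma \ref{defect1} applies with
$M=\{(f,Xf):f\perp e\}$.
\medskip

It remains to treat $F\not\equiv0$ in Cases 1 and 2. By Lemma \ref{quartic},
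$\sigma(T)$ is the vertex set of a complete quadrilateral. Moreover, at each vertex $p$
the quadratic part of $F$ is a nonzero constant times an indefinite real quadratic
form. We claim that the pairs $(e_j,z_j)$ with $p_j=p$ are scalar multiples of one
another.

In Case 1 we have $q(p)\neq0$. Otherwise, in the basis used there,
$F=|q_{12}|^2+O(|\cdot-p|^3)$ would have a semidefinite quadratic part. So the rows
$e_j$ lie in the one-dimensional left kernel of $q(p)$, and $z_j=e_j\Omega(p,\cdot)$.
In Case 2 we have $\rho(p)\neq0$. Otherwise $q(p)$ would have rank at most one by Lemma
\ref{q-local}(i), and the quadratic part $vq(p)v^*$ of $F$ would be $i$ times a
semidefinite form. So $e_j=\eps_jv(p)$, and $z_j=\eps_jv(p)\Omega(p,\cdot)+\tau_j\rho$.
The condition $z_j(p)=0$ makes $\tau_j/\eps_j$ independent of $j$. This proves the
claim.

By the claim, the vectors $f\in\ker(T-p)$ with $E^*f=G^*f=G'^*f=0$ form a subspace of
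codimension one in $\ker(T-p)$. For these, \eqref{disp} gives $Xf\in\ker(T-p)$.
Together with Lemma \ref{simple}(i), this verifies the hypothesis of Lemma \ref{quad},
which completes the proof.
\end{proof}

\section{Toeplitz-plus-Hankel matrices}

By Example \ref{ex-block}, Theorem \ref{main} applies to the normal block Toeplitz
matrices with $2\times2$ blocks. For the rest of the paper $S$ is the relation of
Example \ref{ex-TH}. Let $\delta_1,\dots,\delta_n$ be the standard basis of $\C^n$, let
$J\delta_k=\delta_{n+1-k}$, and put $J_\pm=\frac12(I\pm J)$. Recall that $T$ is
\emph{persymmetric} if $JT^{\mathsf T}J=T$.

\begin{Theorem}\label{TH}
The normal matrices in $\TpH_n$ are exactly those of types \textup{(i)--(ix)}. If such
a matrix is real, symmetric or persymmetric, or if its spectrum is not the vertex set
of a complete quadrilateral, then it has one of the types \textup{(i)--(viii)}.
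\end{Theorem}

\begin{proof}
In view of Theorem \ref{main}, we need only exclude type (ix) for real, symmetric and
persymmetric matrices. We first show that if $T$ has type (ix), then no conjugation
$\Gamma$ preserves all three of $S$, $\h_{13}$ and $\h_{14}$.

Let $P_{\mu\nu}$ be the projection onto $\h_{\mu\nu}$ and put
$\omega_{\mu\nu}(s,t)=[P_{\mu\nu}s,t]$ for $s,t\in S$. If $s\equiv\sum c_\mu s_\mu$
modulo $\bigoplus S_{\mu\nu}$, then
$$\omega_{\mu\nu}(s,s)=|c_\mu|^2[s_{\mu\nu},s_{\mu\nu}]
+|c_\nu|^2[s_{\nu\mu},s_{\nu\mu}].$$
The kernel of $\omega_{13}$ is given by $c_1=c_3=0$, and on this kernel $\omega_{14}$
is semidefinite and nonzero. By \eqref{adj}, a conjugation as above would preserve the
kernel and reverse the sign of $\omega_{14}$, which is impossible.

The conjugations $f\mapsto\overline f$ and $f\mapsto J\overline f$ both preserve $S$.
The first preserves every eigenspace of a symmetric normal matrix, and the second every
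eigenspace of a persymmetric one. This settles these two cases.

Now let $T$ be real. Then $2iB=T-T^{\mathsf T}$ is a real skew-symmetric Toeplitz
matrix, so $f\mapsto J\overline f$ commutes with $B$. It suffices to show that, for a
suitable numbering, $\h_{13}$ and $\h_{14}$ are eigenspaces of $B$.

Reflection in the real axis permutes the four lines, since these are the only lines
through three eigenvalues. A fixed line is vertical or is the real axis, and at most
one line is vertical. So some pair of lines is interchanged. These two meet on the real
axis, which therefore is not one of the four lines. Hence the other two are
interchanged as well. Number the lines so that $1\leftrightarrow2$ and
$3\leftrightarrow4$. None of them is horizontal, because it would be parallel to its
mirror image. The vertex $p_{13}$ shares a line with each of
$p_{12},p_{14},p_{23},p_{34}$, so its imaginary part differs from theirs. Since
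$p_{12}$ is real, $p_{13}$ is not, and so its imaginary part also differs from that of
$p_{24}=\overline{p_{13}}$. Thus $\h_{13}$ is an eigenspace of $B$, and likewise
$\h_{14}$.
\end{proof}

\begin{Remark}
Toeplitz matrices are persymmetric and Hankel matrices are symmetric, so the matrices
classified in \cite{FKKL,CI} all have types (i)--(viii). We do not know whether there
is an $n\geq6$ for which $\TpH_n$ contains a complex matrix of type (ix).
\end{Remark}

\subsection{The data defining the families}
For $\TpH_n$, the conjugations, decompositions and pairs of boundary value problems
which appear in Section \ref{sec-types} can be listed.

\begin{Proposition}
The unitary matrices $V$ with $VS=S$ are $\zeta_+J_++\zeta_-J_-$, where $|\zeta_\pm|=1$.
Consequently, the matrices of type \textup{(ii)} are $VT_0V^*$, where $V$ is of this
form and $T_0$ is of type \textup{(ii)} for the conjugation $f\mapsto\overline f$. The
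matrices of type \textup{(iv)} are
$$(\alpha_1A+\beta_1I)J_++(\alpha_2A+\beta_2I)J_-,$$
where $A\in\TpH_n$ is Hermitian and commutes with $J$.
\end{Proposition}

\begin{proof}
Suppose that $VS=S$. Then $V$ preserves the domain
$\spn\{\delta_{k+1},\dots,\delta_{n-k}\}$ of each power $S^k$, and hence each
$L_k=\spn\{\delta_k,\delta_{n+1-k}\}$. Also $V\Delta f=\Delta Vf$ when $f_1=f_n=0$.
Comparing components in $L_{k-1}$ for $f\in L_k$, we see that $V$ has the same matrix
$V_0$ on all the two-dimensional spaces $L_k$.

If $n=2m$, the components in $L_m$ show that $V_0$ commutes with the flip. If $n=2m-1$,
the identity $\Delta\delta_m=\delta_{m-1}+\delta_{m+1}$ shows that $(1,1)$ is an
eigenvector of the unitary $V_0$, with the same eigenvalue as $\delta_m$. In both cases
$V$ has the stated form. The converse is clear.

It follows that a conjugation preserving $S$ has the form
$f\mapsto V^2\overline f=V\overline{V^*f}$. It also follows that the only nontrivial
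orthogonal projections preserving $S$ are $J_\pm$.
\end{proof}

For type (v) we must know when two selfadjoint problems have the same eigenvalues. Let
the boundary conditions be given by a $2\times4$ matrix with columns labelled
$0,1,n,n+1$ and $2\times2$ minors $m_{j,k}$. Put $u_0=0$, $u_1=1$ and
$u_{k+1}=xu_k-u_{k-1}$. By the Cauchy--Binet formula, the characteristic polynomial of
the problem is
$$m_{0,n+1}u_{n+1}+(m_{0,n}+m_{1,n+1})u_n+m_{1,n}u_{n-1}+(m_{0,1}+m_{n,n+1}).$$
Thus two selfadjoint problems have the same eigenvalues, with multiplicities, exactly
when these four coefficients are proportional. The argument for the circle in
Proposition \ref{conic} applies to every unitary in $\T(S)$ and gives the following.

\begin{Corollary}
A unitary matrix belongs to $\TpH_n$ if and only if it maps an eigenbasis of a
selfadjoint boundary value problem, preserving eigenvalues, onto an eigenbasis of one
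whose four coefficients are proportional to those of the first.
\end{Corollary}

\begin{Remark}
In type (iii) the $h_j$ have proportional boundary values and, by simplicity, distinct
eigenvalues. A solution with finite eigenvalue $x$ satisfies
$$f_0^2+f_1^2-xf_0f_1=f_n^2+f_{n+1}^2-xf_nf_{n+1},$$
while the eigenvalue $\infty$ means that $f_1=f_n=0$. If $r\geq2$, it follows that
$(f_n,f_{n+1})$ equals $\pm(f_0,f_1)$ or $\pm(f_1,f_0)$. So the $h_j$ are then all
periodic, all antiperiodic, all symmetric or all skew-symmetric.
\end{Remark}

\subsection{Spectra on a cubic}
We close by showing that type (ii) cannot be omitted.

\begin{Example}
Let $n\geq8$ be even and put $D=\Delta+\delta_2\delta_2^*$. This Jacobi matrix is
invertible and has simple spectrum. If $Df=xf$ with $f$ real and nonzero, then
$f_2=xf_1\neq0$. Let $T$ be the function of $D$ which multiplies each such $f$ by
$(f_1+if_n)/f_2$. Then $T$ is normal and symmetric, and $T\delta_2=\delta_1+i\delta_n$.
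Therefore
$$\Delta T-T\Delta=(\delta_1+i\delta_n)\delta_2^{\mathsf T}
-\delta_2(\delta_1+i\delta_n)^{\mathsf T},$$
and $T\in\TpH_n$.

Normalize $f_2=1$ and put $f_{n+1}=0$. The eigenvalue $a+ib$ of $T$ has $a=1/x$ and
$b=f_n$, and $f_3=x-1-a$. Since $f_k^2+f_{k+1}^2-xf_kf_{k+1}$ is constant for
$2\le k\le n$, we find that
$$ab^2=a(1+a)^2-1.$$
So $T$ has $n$ distinct eigenvalues on an irreducible cubic. By B\'ezout's theorem they
lie on no conic, which excludes types (iv)--(ix).

Finally, no eigenvector $f$ of $T$ is an eigenvector of $S^*$. The eigenvalue $\infty$
would force $f_2=0$. For a finite eigenvalue $x'$, the vector $(x-x')f-\delta_2$ would
lie in $\spn\{\delta_1,\delta_n\}$. This gives $x\neq x'$ and $f_3=f_4=0$, which is
impossible for an eigenvector of a Jacobi matrix. Types (i) and (iii) are thus excluded
as well, and $T$ has type (ii) only.
\end{Example}

\end{document}
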